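\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\To}{\rightrightarrows}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\bd}{bdry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily The maximally monotone operators\\ for which Rockafellar's sum theorem holds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Rockafellar's sum theorem is now known to fail in general Banach spaces. By a theorem of Borwein and Yao, it holds when the first summand is a linear relation.

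We determine all operators that can take the place of the linear relation. Given a maximally monotone $A$, the sum $A+B$ is maximally monotone for every maximally monotone $B$ with $\dom A\cap\inte\dom B\neq\varnothing$ if and only if $A$ is of type (FPV) and $\dom A$ has an intermediate value property for convex functions. All these sums are then of type (FPV). The condition on the domain cannot be dropped in any nonreflexive space: each such space carries two operators of type (FPV) that satisfy the constraint qualification and have a nonmaximal sum.
\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space with dual $X^*$ and pairing $\scal{\cdot}{\cdot}$. An operator $A\colon X\To X^*$ has \emph{graph} $\gra A:=\{(x,x^*)\mid x^*\in Ax\}$ and \emph{domain} $\dom A:=\{x\mid Ax\neq\varnothing\}$. A pair $(z,z^*)$ is \emph{monotonically related} to a set $G\subseteq X\times X^*$ if
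\[
\scal{z-a}{z^*-a^*}\geq0,\quad\forall (a,a^*)\in G.
\]
The operator $A$ is \emph{monotone} if each pair in $\gra A$ is monotonically related to $\gra A$, and \emph{maximally monotone} if, in addition, no other pair is. Write $A|_U$ for the operator with graph $\gra A\cap(U\times X^*)$. A maximally monotone $A$ is \emph{of type (FPV)} if, whenever $U$ is an open convex set meeting $\dom A$, every pair in $U\times X^*$ that is monotonically related to $\gra A|_U$ belongs to $\gra A$. A \emph{linear relation} is an operator whose graph is a linear subspace.

The interior, boundary and norm closure of $C\subseteq X$ are $\inte C$, $\bd C$ and $\overline C$. The open and closed unit balls are $U_X$ and $B_X$, and segments are written $[x,y]$, $[x,y[$, and so on. For a closed convex set $C$, the \emph{normal cone operator} is given by $N_C(x):=\{x^*\mid\sup_{c\in C}\scal{c-x}{x^*}\leq0\}$ for $x\in C$, and $N_C(x):=\varnothing$ otherwise. We say that $D\subseteq X$ has the \emph{convex intermediate value property} if
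\[
g(D\cap U)\ \text{is an interval (possibly empty)}
\]
for every open convex $U\subseteq X$ and every continuous convex $g\colon X\to\RR$. Convex sets have this property.

The starting point of the subject is the following theorem.

\begin{theorem}[Rockafellar]\label{t:rock}
\emph{(See \cite[Theorem~1]{Rock70}.)} If $X$ is reflexive and $A,B\colon X\To X^*$ are maximally monotone with
\begin{equation}\label{CQ}
\dom A\cap\inte\dom B\neq\varnothing,
\end{equation}
then $A+B$ is maximally monotone.
\end{theorem}

Borwein and Yao \cite[Theorem~3.1]{BY3} removed reflexivity when $A$ is a linear relation. They then treated operators $A$ of type (FPV) whose domain is star-shaped about a point of $\inte\dom B$ \cite{BY4}, extending work of Voisei \cite{Voi2} on normal cones. Yao proved maximality when $A$ is of type (FPV) and $\dom B=X$ \cite{Yao3}, and when $A+N_{\overline{\dom B}}$ is of type (FPV) \cite{Yao4}. In 2026 Yang \cite{Yang} showed that Theorem~\ref{t:rock} fails on $c_0$ and $\ell^1$, and Bo\c{t} \cite{Bot} simplified the example on $c_0$. The first summands in these examples are not of type (FPV).

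Type (FPV) is necessary if $A+B$ is to be maximal for every $B$ satisfying \eqref{CQ} (Fact~\ref{f:fpv}(iii)). The natural remaining conjecture is that it is also sufficient; this is asserted in the preprint \cite{Claim}. We disprove that conjecture in every nonreflexive space (Theorem~\ref{t:counter}) and identify the missing condition. By Theorem~\ref{t:main}, \emph{$A+B$ is maximally monotone for all maximally monotone $B$ satisfying \eqref{CQ} exactly when $A$ is of type (FPV) and $\dom A$ has the convex intermediate value property.} This rests on a result for a single pair $(A,B)$, Theorem~\ref{t:pair}, which contains the nonreflexive sum theorems just listed and shows in each case that the sum is of type (FPV).

Section~\ref{s:aux} lists the known results that we use and proves two lemmas. The sum theorems are proved in Section~\ref{s:main}, and the counterexample is built in Section~\ref{s:counter}. Section~\ref{s:more} derives the earlier theorems, decides when $A+N_C$ is maximal, and shows that \eqref{CQ} cannot be relaxed to $\dom A-\dom B=X$.

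\section{Auxiliary Results}\label{s:aux}

\begin{fact}[Rockafellar]\label{f:int}
\emph{(See \cite[Theorem~1]{Rock69}.)} Let $B$ be maximally monotone with $\inte\dom B\neq\varnothing$. Then $\overline{\dom B}$ is convex, its interior is $\inte\dom B$, and $B$ is bounded on a neighbourhood of each point of $\inte\dom B$.
\end{fact}

\begin{fact}[Boundedness below]\label{f:below}
\emph{(See \cite[Fact~4.1]{BY1}.)} Let $B$ be monotone with $0\in\inte\dom B$. There are $\delta,M>0$ such that
\[
\scal{x}{b^*}\geq\delta\|b^*\|-(\|x\|+\delta)M,\quad\forall(x,b^*)\in\gra B.
\]
\end{fact}

The next fact is immediate from maximality and the Banach--Alaoglu theorem.

\begin{fact}\label{f:closed}
Let $B$ be maximally monotone with $C:=\overline{\dom B}$ convex. Then $B=B+N_C$, and $\{x\mid Bx\cap rB_{X^*}\neq\varnothing\}$ is closed for every $r>0$.
\end{fact}

The \emph{Fitzpatrick function} \cite{Fitz} of a monotone operator $S$ is
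\[
F_S(z,z^*):=\scal{z}{z^*}+\sup_{(a,a^*)\in\gra S}\scal{z-a}{a^*-z^*}.
\]
Thus $F_S(z,z^*)>\scal{z}{z^*}$ unless $(z,z^*)$ is monotonically related to $\gra S$.

\begin{fact}[Voisei]\label{f:voisei}
\emph{(See \cite[Theorem~3.4 and Corollary~5.6]{Voi1} or \cite[Theorem~24.1(b)]{Si2}.)} Let $A,B$ be maximally monotone and satisfy \eqref{CQ}. If $F_{A+B}\geq\scal{\cdot}{\cdot}$ on $X\times X^*$, then $A+B$ is maximally monotone.
\end{fact}

\begin{fact}[Fitzpatrick--Phelps, Simons, Verona--Verona]\label{f:fpv}
\emph{(See \cite[Theorems~44.1, 44.2, 46.1 and 48.4(d)]{Si2}.)} Let $A$ be maximally monotone.
\begin{enumerate}
\item[(i)] If $A$ is of type (FPV), then $\overline{\dom A}$ is convex.
\item[(ii)] If $A$ is a linear relation, or the subdifferential of a proper lower semicontinuous convex function, then $A$ is of type (FPV).
\item[(iii)] If $A+N_C$ is maximally monotone for every closed convex $C$ with $\dom A\cap\inte C\neq\varnothing$, then $A$ is of type (FPV).
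\end{enumerate}
\end{fact}

Two further facts are needed only for the counterexample.

\begin{fact}[Debrunner--Flor]\label{f:DF}
\emph{(See \cite{DF} or \cite[Lemma~1.7]{Ph}.)} Let $Q\subseteq X^*$ be nonempty, convex and weak$^*$ compact, and let $G\subseteq X\times Q$ be monotone. For every $x\in X$ there is $x^*\in Q$ with $(x,x^*)$ monotonically related to $G$. Hence, by Zorn's lemma, every single-valued monotone map from a subset of $X$ into $Q$ extends to a single-valued monotone map $X\to Q$.
\end{fact}

\begin{fact}[James]\label{f:james}
\emph{(See \cite{James}.)} If $Z$ is a nonreflexive Banach space, there are a sequence $(x_n)$ in $B_Z$ and a bounded sequence $(f_n)$ in $Z^*$ with $\scal{x_j}{f_i}=1$ for $i\leq j$ and $\scal{x_j}{f_i}=0$ for $i>j$.
\end{fact}

Call $u\in X$ a \emph{test point} of $S\colon X\To X^*$ if there is a sequence $(a_n,a_n^*)$ in $\gra S$ with $a_n\to u$ and $\liminf_n\scal{u-a_n}{a_n^*}\geq0$. Every point of $\dom S$ is a test point.

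\begin{lemma}\label{l:probe}
Let $A$ be of type (FPV), let $u\in\overline{\dom A}$ and let $\varepsilon>0$. There is $(a,a^*)\in\gra A$ with $\|a-u\|<\varepsilon$ and $\scal{u-a}{a^*}\geq0$.
\end{lemma}

\begin{proof}
If $u\in\dom A$, take $a=u$. Otherwise $(u,0)\notin\gra A$, and we apply the definition of type (FPV) on $u+\varepsilon U_X$.
\end{proof}

\begin{lemma}\label{l:global}
Let $S$ be monotone, let $U$ be open, and let $(z,z^*)$ be monotonically related to $\gra S|_U$. Let $(y,y^*)\in\gra S$. If $u:=(1-t)z+ty$ lies in $U$ and is a test point of $S$ for some $t\in\left]0,1\right[$, then $\scal{z-y}{z^*-y^*}\geq0$.
\end{lemma}

\begin{proof}
Take $(a_n,a_n^*)$ as in the definition of a test point. For large $n$ we have $\scal{z-a_n}{z^*}\geq\scal{z-a_n}{a_n^*}$ and $\scal{y-a_n}{y^*}\geq\scal{y-a_n}{a_n^*}$. Hence
\[
(1-t)\scal{z-a_n}{z^*}+t\scal{y-a_n}{y^*}\geq\scal{u-a_n}{a_n^*}.
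\]
The left side tends to $t(1-t)\scal{z-y}{z^*-y^*}$.
\end{proof}

\section{Main Result}\label{s:main}

Given maximally monotone operators $A$ and $B$ that satisfy \eqref{CQ}, we write
\[
K:=\overline{\dom A},\qquad C:=\overline{\dom B},\qquad
\Gamma:=\Big(C\cap\overline{\dom A\smallsetminus C}\Big)\smallsetminus\overline{\dom A\cap\bd C}.
\]
So $\Gamma$ consists of the points of $\bd C$ near which $\dom A$ leaves $C$ without meeting $\bd C$. Suppose that $A$ is of type (FPV). Then $K$ and $C$ are convex, and $\inte C=\inte\dom B$. Moving from a point of $K\cap C$ towards a point of $\dom A\cap\inte C$, we enter $K\cap\inte C$ at once. Therefore
\begin{equation}\label{e:dense}
\text{every open set that meets $K\cap C$ also meets $\dom A\cap\inte\dom B$.}
\end{equation}
We shall twice use the identity
\begin{equation}\label{e:id}
\scal{u-a}{a^*}=\tfrac1t\scal{tu-a}{a^*}+\big(\tfrac1t-1\big)\scal{a}{a^*},\qquad 0<t<1.
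\end{equation}

The inequality in the first proposition is known \cite[Proposition~3.1]{BY4}. We need the local statement behind it.

\begin{proposition}\label{p:inside}
Let $A$ be of type (FPV), let $B$ be maximally monotone, and assume \eqref{CQ}. Then every $u\in K\cap C$ is a test point of $A+B$. In particular, $F_{A+B}(u,u^*)\geq\scal{u}{u^*}$ for all $u^*\in X^*$.
\end{proposition}

\begin{proof}
Translate the graphs so that $0\in\inte\dom B$ and $0\in A0\cap B0$. Fix $t\in\left]0,1\right[$, so that $tu\in K\cap\inte\dom B$. Lemma~\ref{l:probe} gives $(a_n,a_n^*)\in\gra A$ with $a_n\to tu$ and $\scal{tu-a_n}{a_n^*}\geq0$. For large $n$ choose $b_n^*\in Ba_n$; these are bounded by Fact~\ref{f:int}. With $c_n^*:=a_n^*+b_n^*$ we have $\liminf_n\scal{tu-a_n}{c_n^*}\geq0$ and $\scal{a_n}{c_n^*}\geq0$. By \eqref{e:id}, $\liminf_n\scal{u-a_n}{c_n^*}\geq0$. Now let $t\uparrow1$ and choose a diagonal sequence. The last assertion follows from the formula for $F_{A+B}$.
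\end{proof}

The next proposition shows that any failure of the sum theorem is located on $\Gamma$. Steps~1 and~4 adapt \cite[Lemmas~2.10 and~2.12]{BY4}. The perturbation towards $z$ in Step~3 comes from \cite[Proposition~3.2]{BY4} and \cite[Proposition~3.1]{Yao4}.

\begin{proposition}\label{p:exit}
Let $A$ be of type (FPV), let $B$ be maximally monotone, let $U$ be open and convex, and let $x_0\in U\cap\dom A\cap\inte\dom B$. Suppose that $z\in U\smallsetminus(K\cap C)$ and that $(z,z^*)$ is monotonically related to $\gra(A+B)|_U$. Then $[x_0,z[$ meets $\Gamma\cap\dom B$.
\end{proposition}

\begin{proof}
Translate the graphs so that $x_0=0$ and $0\in A0\cap B0$. Then $\scal{a}{a^*}\geq0$ on $\gra A$. Put
\[
\theta:=\max\{t\in[0,1]\mid tz\in K\cap C\}<1,\qquad p:=\theta z.
\]
We prove that $p\in\Gamma\cap\dom B$.

\emph{Step 1: each $q\in[0,p]$ has a bounded open neighbourhood $V_q\subseteq U$ on which, for some $c,m>0$,}
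\begin{equation}\label{e:key}
\scal{z-a}{a^*}+c\|b^*\|\leq m,\quad\forall a\in V_q,\ a^*\in Aa,\ b^*\in Ba.
\end{equation}
By hypothesis, $\scal{z-a}{a^*}+\scal{z-a}{b^*}\leq\scal{z-a}{z^*}$ when $a\in U$. So it suffices to show that $\scal{z-a}{b^*}-c\|b^*\|$ is bounded below for $a$ near $q$ and $b^*\in Ba$. For $q=0$ this follows from Fact~\ref{f:int}, and we take $V_0\subseteq\inte\dom B$. For $q=tz$ with $0<t\leq\theta$, write $z-a=(\frac1t-1)a+\frac1t(q-a)$. If $\|a-q\|<(1-t)\delta/2$, then Fact~\ref{f:below} gives
\[
\scal{z-a}{b^*}\geq\frac{(1-t)\delta}{2t}\|b^*\|-\frac{1-t}{t}(\|a\|+\delta)M,
\]
as required.

\emph{Step 2: $p\in\dom B$.} We may assume $\theta>0$. Let $t\in\left]0,\theta\right[$ with $tz\in V_p$. Since $tz\in K\cap\inte\dom B$, Lemma~\ref{l:probe} gives $(a,a^*)\in\gra A$ with $a\in V_p\cap\dom B$ arbitrarily close to $tz$ and $\scal{tz-a}{a^*}\geq0$. By \eqref{e:id}, $\scal{z-a}{a^*}\geq0$. So \eqref{e:key} gives $\|b^*\|\leq m/c$ for $b^*\in Ba$. Let $t\uparrow\theta$ and apply Fact~\ref{f:closed}.

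\emph{Step 3: $V_p\cap\dom A\cap\bd C=\varnothing$.} Again we may assume $\theta>0$. Suppose that $w$ belongs to this set, and fix $w^*\in Aw$. For small $\lambda>0$, the point $u:=(1-\lambda)w+\lambda p/2$ lies in $V_p\cap K\cap\inte\dom B$. By Lemma~\ref{l:probe} there is $(a,a^*)\in\gra A$ with
\[
a\in V_p\cap\dom B,\qquad\|a-u\|\leq\lambda,\qquad\scal{u-a}{a^*}\geq0.
\]
We have
\[
u-a=(1-\lambda)(w-a)+\tfrac{\lambda\theta}{2}(z-a)-\lambda\big(1-\tfrac\theta2\big)a.
\]
Since $\scal{a}{a^*}\geq0$ and $\scal{w-a}{a^*}\leq\scal{w-a}{w^*}$, it follows that
\[
\tfrac{\lambda\theta}{2}\scal{z-a}{a^*}\geq-\|w-a\|\,\|w^*\|\geq-\lambda\big(\|w-p/2\|+1\big)\|w^*\|.
\]
Thus $\scal{z-a}{a^*}$ has a lower bound independent of $\lambda$. By \eqref{e:key}, $Ba$ is bounded independently of $\lambda$. As $\lambda\downarrow0$ we have $a\to w$, so $w\in\dom B$ by Fact~\ref{f:closed}. But $w\in\bd C$ and $\inte C\neq\varnothing$, so $Bw=Bw+N_C(w)$ is unbounded. This contradicts \eqref{e:key} at $a=w$.

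\emph{Step 4: $p\in\overline{\dom A\smallsetminus C}$.} Suppose not. By Step~3, $p$ has an open neighbourhood $V$ with $V\cap\dom A\subseteq\inte\dom B$. Then $V\cap K\subseteq C$. Since $K$ is convex, the definition of $\theta$ gives $K\cap[0,z]=[0,p]$. In particular $z\notin K$, so there is $x^*\in X^*$ with $\scal{z-x}{x^*}\geq1$ for all $x\in K$.

Apply the definition of type (FPV) to $(z,nx^*)$ on $[0,z]+\frac1nU_X$. We obtain $(a_n,a_n^*)\in\gra A$ with $a_n$ in that set and
\[
\scal{z-a_n}{a_n^*}>n\scal{z-a_n}{x^*}\geq n.
\]
A subsequence of $(a_n)$ converges to some $q\in K\cap[0,z]=[0,p]$. If $q\neq p$, then $q\in\inte\dom B$. If $q=p$, the subsequence is eventually in $V\cap\dom A$. In both cases it is eventually in $V_q\cap\dom B$, contrary to \eqref{e:key}.

Steps~2, 3 and~4 together give $p\in\Gamma\cap\dom B$.
\end{proof}

\begin{theorem}[Sum theorem for a pair]\label{t:pair}
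Let $A$ be of type (FPV), let $B$ be maximally monotone, and assume \eqref{CQ}.
\begin{enumerate}
\item[(i)] If $\Gamma\cap\dom B=\varnothing$, then $A+B$ is maximally monotone and of type (FPV).
\item[(ii)] If $A+B$ is of type (FPV), then $\Gamma\cap\dom B$ is meagre in $\Gamma$.
\item[(iii)] If $\dom B$ is closed, then $A+B$ is of type (FPV) if and only if $\Gamma=\varnothing$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Let $(z,z^*)\in X\times X^*$. If $z\in K\cap C$, then $F_{A+B}(z,z^*)\geq\scal{z}{z^*}$ by Proposition~\ref{p:inside}. Otherwise Proposition~\ref{p:exit}, with $U=X$, shows that $(z,z^*)$ is not monotonically related to $\gra(A+B)$, and the same inequality holds. By Fact~\ref{f:voisei}, $A+B$ is maximally monotone.

Now let $U$ be an open convex set meeting $\dom(A+B)$, and let $(z,z^*)\in U\times X^*$ be monotonically related to $\gra(A+B)|_U$. By \eqref{e:dense} and Proposition~\ref{p:exit}, $z\in K\cap C$. Take $(y,y^*)\in\gra(A+B)$. For small $t>0$, the point $(1-t)z+ty$ lies in $U\cap K\cap C$, so it is a test point of $A+B$. Lemma~\ref{l:global} gives $\scal{z-y}{z^*-y^*}\geq0$. By maximality, $(z,z^*)\in\gra(A+B)$.

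(ii): Suppose that $\Gamma\cap\dom B$ is not meagre in $\Gamma$. The closed sets $E_n:=\{x\mid Bx\cap nB_{X^*}\neq\varnothing\}$ cover $\dom B$. Hence there are $n$ and an open ball $V$, centred at a point of $\Gamma$, such that
\[
V\cap\Gamma\subseteq E_n\qquad\text{and}\qquad V\cap\dom A\cap\bd C=\varnothing.
\]
By \eqref{e:dense}, $V$ meets $\dom(A+B)$. Choose $(y,y^*)\in\gra A$ with $y\in V\smallsetminus C$.

Let $a\in V$, $a^*\in Aa$ and $b^*\in Ba$. Then $a\in\inte C$, so $\left]a,y\right[$ meets $\bd C$ at a point $x\in V$. Since $\left]x,y\right]\subseteq K\smallsetminus C\subseteq\overline{\dom A\smallsetminus C}$, we have $x\in V\cap\Gamma\subseteq E_n$. As $y-a$ is a positive multiple of $x-a$, the monotonicity of $B$ gives $\scal{y-a}{b^*}\leq n\|y-a\|$. Hence
\[
\scal{y-a}{a^*+b^*}\leq(\|y^*\|+n)\operatorname{diam}V=:\kappa.
\]
Choose $v^*\in X^*$ with $\scal{y-c}{v^*}\geq\kappa$ for all $c\in C$. Then $(y,v^*)$ is monotonically related to $\gra(A+B)|_V$, although $y\notin\dom B$. So $A+B$ is not of type (FPV).

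(iii): Here $\Gamma\subseteq\dom B$. The set $\Gamma$ is relatively open in a closed subset of $X$, so it is a Baire space. Apply (i) and (ii).
\end{proof}

We can now describe all admissible first summands.

\begin{theorem}[Main result]\label{t:main}
For a maximally monotone $A\colon X\To X^*$, the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is of type (FPV) and $\dom A$ has the convex intermediate value property.
\item[(ii)] $A+B$ is maximally monotone and of type (FPV) for every maximally monotone $B$ with $\dom A\cap\inte\dom B\neq\varnothing$.
\item[(iii)] $A+B$ is maximally monotone for every such $B$.
\item[(iv)] $A+N_C$ is maximally monotone for every closed convex $C$ with $\dom A\cap\inte C\neq\varnothing$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Let $g$ be the Minkowski gauge of $C=\overline{\dom B}$ about an interior point. It is continuous and convex, with $\inte C=\{g<1\}$ and $\bd C=\{g=1\}$. Let $V$ be an open ball centred at a point of $C\cap\overline{\dom A\smallsetminus C}$. On $V\cap\dom A$ the function $g$ takes a value above $1$ and, by \eqref{e:dense}, a value below $1$. Hence $V$ meets $\dom A\cap\bd C$. Thus $\Gamma=\varnothing$, and Theorem~\ref{t:pair}(i) applies.

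(ii)$\Rightarrow$(iii)$\Rightarrow$(iv): Clear.

(iv)$\Rightarrow$(i): By Fact~\ref{f:fpv}(iii), $A$ is of type (FPV). Suppose that $U$ is open and convex, $g$ is continuous and convex, $a,b\in U\cap\dom A$, and $g(a)<r<g(b)$ with $r\notin g(U\cap\dom A)$. Choose $\varepsilon>0$ with $W:=[a,b]+\varepsilon B_X\subseteq U$, and put $C:=W\cap\{g\leq r\}$. Both sets are closed and convex, and $a\in\inte C$. If $x\in C\cap\dom A$, then $g(x)<r$, so $N_C(x)=N_W(x)$. Hence $A+N_W$ is a monotone extension of $A+N_C$. The extension is proper because $b\in W\smallsetminus C$. This contradicts (iv).
\end{proof}

\begin{remark}
A maximally monotone linear relation is of type (FPV) and has convex domain. So (i)$\Rightarrow$(ii) contains Theorem~3.1 of \cite{BY3} and its corollary on type (FPV). The reduction to normal cones, (iv)$\Rightarrow$(iii), is implicit in the closing discussion of \cite{Yao4}. The new point is the intrinsic description (i).
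\end{remark}

\section{Type (FPV) Does Not Suffice}\label{s:counter}

We now remove a prescribed level set from the domain of an operator while keeping type (FPV). One idea is borrowed from \cite{Yang,Bot}: a triangular system produces an operator with no admissible limit at a forbidden level, and a positive scalar term pays for the resulting loss of monotonicity. Our building block is nonlinear and is available in every nonreflexive space.

\begin{lemma}\label{l:block}
Let $X$ be nonreflexive and let $L$ be a finite-dimensional subspace. There are a closed convex cone $K\supseteq L$ and a monotone map $T\colon X\to X^*$ with bounded range such that:
\begin{enumerate}
\item[(i)] $\scal{u-a}{Ta}\leq1$ for all $u,a\in K$;
\item[(ii)] for all $u,u'\in K$ there are $y,y'\in K$ with $\|y-u\|\leq2$, $\|y'-u'\|\leq2$ and $\scal{u-a}{Ta}\geq\frac12$ for every $a\in[y,y']$.
\end{enumerate}
\end{lemma}

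\begin{proof}
Apply Fact~\ref{f:james} to a closed complement of $L$, and extend the $f_n$ by zero on $L$. Put
\[
K_n:=L+\RR_+x_1+\dots+\RR_+x_n\quad(K_0:=L),\qquad K:=\overline{\textstyle\bigcup_nK_n},\qquad h_n:=f_n+f_{n+1}.
\]
The $h_n$ are bounded and nonnegative on $K$, and $h_n$ vanishes on $K_{n-1}$. Hence $\scal{u}{h_n}\to0$ for each $u\in K$.

Let $H_n:=K_{n-1}+x_n$. On $H_m$ we have $h_n=0$ if $m<n$, $h_n=1$ if $m=n$, and $h_n\geq2$ if $m>n$. So the $H_n$ are disjoint, and we may define $T:=-h_n$ on $H_n$. For $x\in H_n$ and $x'\in H_m$ with $n<m$,
\[
\scal{x-x'}{Tx-Tx'}=-1+\scal{x'}{h_n}-1\geq0.
\]
Thus $T$ is monotone. Let $Q$ be the weak$^*$ closed convex hull of $\{-h_n\mid n\in\NN\}$. By Fact~\ref{f:DF}, $T$ extends to a monotone map $X\to Q$.

(i): Every element of $Q$ is at most $0$ on $K$ and at least $-2$ at each $x_n$. For $a\in K$, monotonicity gives $\scal{a-x_n}{Ta}\geq\scal{a-x_n}{-h_n}=1-\scal{a}{h_n}$. Hence $\scal{a}{Ta}\geq-1-\scal{a}{h_n}$. Letting $n\to\infty$ gives $\scal{a}{Ta}\geq-1$. Since $\scal{u}{Ta}\leq0$, (i) follows.

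(ii): Take $n$ so large that $\scal{u}{h_n}\leq\frac12$ and $K_{n-1}$ contains points $w,w'$ within distance $1$ of $u,u'$ respectively. Put $y:=w+x_n$ and $y':=w'+x_n$. Each $a\in[y,y']$ lies in $H_n$, so $\scal{u-a}{Ta}=1-\scal{u}{h_n}\geq\frac12$.
\end{proof}

\begin{proposition}\label{p:remove}
Let $X$ be nonreflexive and let $L$ be a finite-dimensional subspace. Let $\rho\colon X\to[0,\infty[$ be Lipschitz and let $\Lambda\colon X\to X^*$ be bounded on $\{\rho\leq1\}$. Assume that:
\begin{enumerate}
\item[(a)] $\scal{x-y}{\Lambda x-\Lambda y}\geq(\rho(x)-\rho(y))^2$ for all $x,y\in X$;
\item[(b)] if $\rho(u)=0$, there is $v\in\{u\}\cup L$ with $\rho(u+tv)\geq t$ for all $t\geq0$.
\end{enumerate}
Then there are a closed convex cone $K\supseteq L$ and a maximally monotone operator $A$ of type (FPV) with $\dom A=\{x\in K\mid\rho(x)>0\}$.
\end{proposition}

\begin{proof}
Take $K$ and $T$ from Lemma~\ref{l:block}, and put $D:=\{x\in K\mid\rho(x)>0\}$. If $u\in K$ in (b), then $u+tv\in D$ for all $t>0$. So $D$ is dense in $K$. Let $\ell\geq1$ be a Lipschitz constant of $\rho$, and let $\beta$ bound $\|\Lambda\|$ on $\{\rho\leq1\}$.

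\emph{Step 1: a sequence of scales.} Start with $r_0:=2$ and $M_0:=0$. Given $r_{k-1}$ and a monotone map $M_{k-1}\colon X\to X^*$ with $m_{k-1}:=\sup_x\|M_{k-1}x\|<\infty$, put $\eta_k:=r_{k-1}^2/4$. Choose $r_k$ with
\begin{equation}\label{e:scale}
0<r_k\leq r_{k-1}/2,\qquad kr_k(k+m_{k-1})<\eta_k/2.
\end{equation}
Then define
\[
s_k:=\frac{r_k}{2\ell},\qquad T_kx:=\frac{\eta_k}{s_k}\,T\Big(\frac{x}{s_k}\Big),\qquad M_k:=M_{k-1}+T_k.
\]
Each $M_k$ is monotone with bounded range. Since $K$ is a cone, Lemma~\ref{l:block}(i) gives
\begin{equation}\label{e:eta}
\scal{u-a}{T_ka}\leq\eta_k,\quad\forall u,a\in K.
\end{equation}

\emph{Step 2: a monotone map $\Phi\colon D\to X^*$.} For $k\geq1$ let
\[
\Sigma_k:=\{x\in K\mid\rho(x)=r_k\},\qquad D_k:=\{x\in K\mid r_{k+1}\leq\rho(x)\leq r_k\},
\]
and let $D_0:=\{x\in K\mid\rho(x)\geq r_1\}$. Define $\Phi:=\Lambda+M_k$ on $\Sigma_k$ and $\Phi:=\Lambda+M_1$ on $D_0$. Then $\Phi$ is monotone on $D_0$ and on each $\Sigma_k$. For $x\in\Sigma_k$ and $a\in\Sigma_{k+1}$, (a), \eqref{e:scale} and \eqref{e:eta} give
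\begin{align*}
\scal{x-a}{\Phi x-\Phi a}&=\scal{x-a}{\Lambda x-\Lambda a}+\scal{x-a}{M_kx-M_ka}-\scal{x-a}{T_{k+1}a}\\
&\geq(r_k-r_{k+1})^2-\eta_{k+1}\geq0.
\end{align*}
So $\Phi$ is monotone and bounded on $\Sigma_k\cup\Sigma_{k+1}$. By Fact~\ref{f:DF}, it extends to a monotone map on $D_k$. The sets $D_k$ overlap only in the sets $\Sigma_k$, so this defines $\Phi$ on $D=\bigcup_{k\geq0}D_k$.

To see that $\Phi$ is monotone on $D$, let $x\in D_k$ and $y\in D_l$ with $k<l$. By the continuity of $\rho$, there are points $p_{k+1},\dots,p_l$, in this order on the segment from $x$ to $y$, with $p_j\in\Sigma_j$. Any two consecutive terms of $x,p_{k+1},\dots,p_l,y$ lie in a common $D_j$. Hence $\scal{y-x}{\Phi(\cdot)}$ is nondecreasing along this list, and $\scal{y-x}{\Phi y-\Phi x}\geq0$.

\emph{Step 3: if $u\in K\smallsetminus D$ and $u^*\in X^*$, there are $a_k\in D$ with $a_k\to u$ and}
\begin{equation}\label{e:kill}
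\scal{u-a_k}{\Phi a_k-u^*}>0\quad\text{for all large }k.
\end{equation}
Take $v$ from (b) and put $u':=u+2r_kv\in K$. Lemma~\ref{l:block}(ii), applied to $u/s_k$ and $u'/s_k$, gives $y,y'\in K$ within $2s_k$ of $u,u'$ respectively such that $\scal{u-a}{T_ka}\geq\eta_k/2$ for $a\in[y,y']$. Since $2\ell s_k=r_k$, we have $\rho(y)\leq r_k\leq\rho(y')$. Choose $a_k\in[y,y']\cap\Sigma_k$. Then $\|a_k-u\|\leq(2\|v\|+1)r_k\to0$, and $\Phi a_k=\Lambda a_k+M_{k-1}a_k+T_ka_k$. For $k\geq\max\{2\|v\|+1,\beta+\|u^*\|\}$, \eqref{e:scale} yields
\[
\scal{u-a_k}{\Phi a_k-u^*}\geq\eta_k/2-kr_k(k+m_{k-1})>0.
\]

\emph{Step 4: the operator $A$.} Let $A$ be any maximally monotone extension of the monotone operator $\Phi+N_K$, whose domain is $D$. Let $U$ be an open convex set meeting $K$, and let $(z,z^*)\in U\times X^*$ be monotonically related to $\gra A|_U$. We claim that $z\in D$.

Suppose first that $z\notin K$. By Fact~\ref{f:fpv}(ii), $N_K$ is of type (FPV). Since $(z,0)\notin\gra N_K$, there are $u\in U\cap K$ and $n^*\in N_K(u)$ with $\scal{z-u}{n^*}>0$. As $K$ is a cone containing $L$, the functional $n^*$ is nonpositive on $K$ and vanishes on $\{u\}\cup L$. If $\rho(u)=0$, we may therefore replace $u$ by $u+tv$, with $v$ from (b) and $t>0$ small. So we can assume $u\in U\cap D$. Then $\Phi u+\lambda n^*\in Au$ for all $\lambda>0$, while $\scal{z-u}{z^*-\Phi u-\lambda n^*}<0$ for large $\lambda$. This is a contradiction, so $z\in K$. Now \eqref{e:kill} excludes $z\in K\smallsetminus D$, which proves the claim.

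Taking $U=X$ shows that $\dom A=D$. For general $U$, let $(y,y^*)\in\gra A$. Since $K$ is convex and $\rho(z)>0$, the point $(1-t)z+ty$ lies in $U\cap D=U\cap\dom A$ for small $t>0$. Lemma~\ref{l:global} gives $\scal{z-y}{z^*-y^*}\geq0$. By maximality, $(z,z^*)\in\gra A$. Hence $A$ is of type (FPV).
\end{proof}

\begin{theorem}[Failure of the sum theorem for type (FPV)]\label{t:counter}
Let $X$ be nonreflexive, and let $C\neq X$ be a closed convex set with nonempty interior. There is a maximally monotone operator $A$ of type (FPV) such that $\dom A\cap\inte C\neq\varnothing$ and $A+N_C$ is not maximally monotone.
\end{theorem}

\begin{proof}
Assume that $0\in\inte C$. Let $g$ be the Minkowski gauge of $C$, which is sublinear and Lipschitz. Fix $e\notin C$ and a selection $\xi(x)\in\partial g(x)$, and put
\[
L:=\RR e,\qquad\rho:=|g-1|,\qquad\Lambda x:=g(x)\xi(x).
\]
Since $\xi$ is bounded, $\Lambda$ is bounded on $\{\rho\leq1\}$. From $\scal{x}{\xi(x)}=g(x)$ and $\scal{y}{\xi(x)}\leq g(y)$ we get
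\[
\scal{x-y}{\Lambda x-\Lambda y}\geq(g(x)-g(y))^2\geq(\rho(x)-\rho(y))^2.
\]
If $\rho(u)=0$, then $\rho(u+tu)=t$ for $t\geq0$. So Proposition~\ref{p:remove} gives an operator $A$ of type (FPV) with $\dom A=K\smallsetminus\bd C$. This domain contains $0$ and $e$. Since it misses $\bd C$, we have $A+N_C=A|_{\inte C}$, of which $A$ is a proper monotone extension.
\end{proof}

\begin{remark}
Both summands in Theorem~\ref{t:counter} are of type (FPV), and $C$ may be a half-space or a ball. Thus the converse of Fact~\ref{f:fpv}(iii) is false, and so is the assertion of \cite{Claim} quoted in the Introduction. Together with Theorem~\ref{t:rock}, this shows that the condition on $\dom A$ can be omitted from Theorem~\ref{t:main}(i) if and only if $X$ is reflexive.
\end{remark}

\section{Further Consequences}\label{s:more}

We keep the notation $K$, $C$, $\Gamma$ of Section~\ref{s:main}.

\begin{corollary}\label{c:cases}
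Let $A,B$ be maximally monotone and satisfy \eqref{CQ}. Then $A+B$ is maximally monotone and of type (FPV) in each of the following cases.
\begin{enumerate}
\item[(i)] $A$ is of type (FPV) and $\dom B$ is open.
\item[(ii)] $A$ is of type (FPV) and $U\cap\dom A$ is connected for every open convex $U$.
\item[(iii)] $A$ is of type (FPV) and $\dom A$ is star-shaped about a point of $\inte\dom B$.
\item[(iv)] $A+N_C$ is of type (FPV).
\end{enumerate}
\end{corollary}

\begin{proof}
Case (i) follows from Theorem~\ref{t:pair}(i), since $\Gamma\subseteq\bd C$. Case (ii) follows from Theorem~\ref{t:main}.

In (iii), take the centre to be $0$ and let $g$ be the gauge of $C$. If $y_n\in\dom A\smallsetminus C$ and $y_n\to p\in C$, then $g(y_n)\to1$. So the points $y_n/g(y_n)$ of $\dom A\cap\bd C$ tend to $p$. Hence $\Gamma=\varnothing$, and Theorem~\ref{t:pair}(i) applies.

In (iv), write $A+B=(A+N_C)+B$. For this pair $\Gamma=\varnothing$, because $\dom(A+N_C)\subseteq C$.
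\end{proof}

\begin{remark}
Maximality in (iii) and (iv) is the main result of \cite{BY4} and \cite{Yao4} respectively. Theorem~\ref{t:pair} also covers pairs to which neither result applies. For example, take $A$ and $C$ from the proof of Theorem~\ref{t:counter}, and any maximally monotone $B$ with $\dom B=\inte C$. Then (i) holds, while (iii) and (iv) fail.
\end{remark}

For normal cones, maximality itself has an exact criterion.

\begin{corollary}\label{c:normal}
Let $A$ be of type (FPV), and let $C$ be closed and convex with $\dom A\cap\inte C\neq\varnothing$. Put
\[
\widehat C:=\{x\in X\mid\scal{x-a}{n^*}\leq0,\ \forall a\in C\cap\dom A,\ \forall n^*\in N_C(a)\}.
\]
Then $A+N_C$ is maximally monotone if and only if $\dom A\cap\widehat C\subseteq C$.
\end{corollary}

\begin{proof}
Each $(y,y^*)\in\gra A$ with $y\in\widehat C$ is monotonically related to $\gra(A+N_C)$. So maximality forces $\dom A\cap\widehat C\subseteq C$.

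Conversely, assume this inclusion. By Fact~\ref{f:voisei} and Proposition~\ref{p:inside}, it suffices to show that $z\in K\cap C$ whenever $(z,z^*)$ is monotonically related to $\gra(A+N_C)$. Scaling the normal vectors shows that $z\in\widehat C$. Fix $x_0\in\dom A\cap\inte C$. If $z\notin K\cap C$, then by Proposition~\ref{p:exit} the segment $[x_0,z[$ meets $\Gamma$. This segment lies in $\inte\widehat C$, because $\widehat C$ is convex and contains $C$. Hence $\widehat C$ meets $\dom A\smallsetminus C$, a contradiction.
\end{proof}

Finally, the interior in \eqref{CQ} is essential for Theorem~\ref{t:main}, even when $B$ is a linear relation.

\begin{proposition}\label{p:AB}
Let $X$ be nonreflexive. There are a maximally monotone $A$ satisfying the equivalent conditions of Theorem~\ref{t:main} and a closed subspace $Y$ of codimension two such that $\dom A-Y=X$ and $A+N_Y$ is not maximally monotone.
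\end{proposition}

\begin{proof}
Choose $e_1,e_2,e_3\in X$ and $\pi_1,\pi_2,\pi_3\in X^*$ with $\scal{e_j}{\pi_i}=\delta_{ij}$. Let $L$ be the span of the $e_j$, and let $\pi:=(\pi_1,\pi_2,\pi_3)\colon X\to\RR^3$. Put $E:=\{(t,0,0)\mid t\leq0\}$ and $R:=\operatorname{Id}-P_E$, where $P_E$ is the Euclidean projection onto $E$. Define $\rho(x):=|R\pi x|$ and $\Lambda:=\pi^*R\pi$. Condition (a) of Proposition~\ref{p:remove} holds because $R$ is firmly nonexpansive, and (b) holds with $v=e_2$. We obtain a closed convex cone $K\supseteq L$ and an operator $A$ of type (FPV) with
\[
\dom A=\{x\in K\mid\pi x\notin E\}.
\]

Let $U$ be open and convex, and let $a,b\in U\cap\dom A$. Choose two planes in $\RR^3$, one containing $E\cup\{\pi a\}$ and the other containing $E\cup\{\pi b\}$. There is $w\in U\cap(a+L)$ with $\pi w$ outside both planes. Then $[a,w]\cup[w,b]\subseteq U\cap\dom A$. So $U\cap\dom A$ is connected, and $A$ satisfies Theorem~\ref{t:main}(i).

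Let $Y:=\ker\pi_2\cap\ker\pi_3$. Since $e_1+\RR e_2+\RR e_3\subseteq\dom A$, we have $\dom A-Y=X$. Put $z:=-e_1\in Y\smallsetminus\dom A$, choose $z_\pm^*\in A(z\pm e_2)$, and set
\[
w^*:=\tfrac12(z_+^*+z_-^*),\qquad\kappa:=\tfrac12\scal{e_2}{z_+^*-z_-^*}\geq0.
\]
Let $a\in Y$, $a^*\in Aa$ and $n^*\in N_Y(a)$. Then $\scal{a}{\pi_1}>0$ and $\scal{z-a}{n^*}=0$. Averaging the monotonicity inequalities between $(a,a^*)$ and the two pairs $(z\pm e_2,z_\pm^*)$ gives
\[
\scal{z-a}{a^*+n^*}\leq\scal{z-a}{w^*}+\kappa\leq\scal{z-a}{w^*-\kappa\pi_1}.
\]
Thus $(z,w^*-\kappa\pi_1)$ is monotonically related to $\gra(A+N_Y)$ and does not belong to it.
\end{proof}

Theorem~\ref{t:main} is a complete characterization. For a single pair, Theorem~\ref{t:pair} decides whether the sum is of type (FPV) when $\dom B$ is open or closed, but it leaves one case undecided.

\begin{problem}
Let $A$ be of type (FPV), let $B$ be maximally monotone, and assume \eqref{CQ}. If $\Gamma\cap\dom B$ is nonempty and meagre in $\Gamma$, when is $A+B$ of type (FPV)?
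\end{problem}

\end{document}
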